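\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ham}{{\mathcal H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\pol}{\mathsf{p}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
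\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\title{Non-Hermitian propagation of Hagedorn wavepackets\\ beyond quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hagedorn wavepackets evolving under analytic, non-quadratic Hamiltonians whose imaginary part is of order one. We prove a semiclassical expansion to all orders, with errors relative to the norm of the solution. Its leading term is given by a complex trajectory and by the polynomial recursion of Lasser, Schubert and Troppmann, with a shifted argument. The expansion holds up to a fixed positive time for every Hamiltonian in our class, and at any time for which a Hamilton--Jacobi inequality is solvable. Examples show that analyticity cannot be dropped and that positivity of the propagated Lagrangian subspace is not sufficient.
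\end{abstract}

\section{Introduction}

Absorption and gain are commonly modelled by Schr\"odinger equations with a non-selfadjoint Hamiltonian. This paper is about the semiclassical limit $\veps\to0$ of the problem
\begin{equation}\label{eq:ivp}
\ui\veps\pa_t\psi(t)=\Op[\ham_t]\psi(t)\ ,\qquad \psi(0)=T(z_0)\varphi_\alpha(Z_0)\ .
\end{equation}
Here $\Op[\ham_t]$ is the Weyl quantisation of a complex-valued function on $\R^{2n}$ that does not depend on $\veps$. The initial state is the Hagedorn wavepacket with index $\alpha\in\N_0^n$ and Lagrangian frame $Z_0$, translated to a point $z_0\in\R^{2n}$.

For real Hamiltonians the solution is exactly a Hagedorn wavepacket if $\ham_t$ is quadratic, and is one up to $O(\sqrt\veps)$ in general \cite{Hag98,CR12}. For complex Hamiltonians the quadratic theory is well developed. Graefe and Schubert \cite{GS12} described the geometry of the propagated coherent states, and Pravda-Starov \cite{Pra18} gave a Mehler formula for the propagator. Lasser, Schubert and Troppmann \cite{LST} computed the evolution of all excited states, for as long as the propagated Lagrangian subspace is positive.

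Less is known for other complex Hamiltonians. Formal equations of motion were derived for Gaussian states in \cite{GS11} and for Husimi functions in \cite{HRMG}. Arnaiz \cite{Arn} constructed quasimodes by propagating Hagedorn wavepackets for short times under a microlocal approximation of the symbol, starting from a point where the damping and its gradient vanish. Kolokoltsov \cite{Kol00} treated complex diffusions by saddle point methods. Deleporte and Le Floch \cite{DLF} developed complex Lagrangian states and Fourier integral operators for analytic Berezin--Toeplitz operators on compact manifolds. Their calculus covers non-unitary propagators while the complex Lagrangians stay near the real locus, and our result for short times is of a similar nature. We do not know of an earlier extension of the theorem of \cite{LST} to non-quadratic Hamiltonians at a fixed positive time.

The obstacle is that $\|\psi(t)\|$ is typically of size $\ue^{-\kappa/\veps}$. The part of the solution that survives until time $t$ comes from the far tail of the initial Gaussian, and an absolute error $O(\veps^\infty)$ says nothing about it. We now outline our result.

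We assume that $\ham_t$ is holomorphic with bounded Hessian in a complex tube around $\R^{2n}$, and that its imaginary part is bounded above on $\R^{2n}$. For a given time $t$ we consider the boundary value problem
\[
\dot w_s=\Omega\nabla\ham_s(w_s)\ ,\qquad w_0=z_0+Z_0c\ ,\quad c\in\C^n\ ,\qquad w_t=z_t\in\R^{2n}\ ,
\]
which goes back to Huber, Heller and Littlejohn \cite{HHL88}. We call a solution \emph{dominant} if a certain Hamilton--Jacobi inequality is solvable along it (Definition~\ref{def:barrier}). This is a condition on the classical data alone. The linearised flow $S_t$ along $w$ determines, by the formulas of \cite{LST}, a normalised frame $Z_t=S_tZ_0N_t$, a real number $\beta_t$ and polynomials $q_\alpha$. Our main result, Theorem~\ref{thm:main}, says that for a dominant trajectory with action $a_t$,
\begin{equation}\label{eq:intro}
\psi(t)\approx\frac{\ue^{\frac{\ui}{\veps}a_t+\beta_t}}{\sqrt{\alpha!}}\;T(z_t)\,
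q_\alpha\Bigl(N_tA^\dagger(Z_t)+\sqrt{\tfrac2\veps}\,c\Bigr)\varphi_0(Z_t)
\end{equation}
with \emph{relative} error $O(\sqrt\veps)$ in $L^2(\R^n)$, and it provides corrections to all orders. For quadratic Hamiltonians the formula is exact. Because of the large shift $\sqrt{2/\veps}\,c$, an excited state generically turns into an amplified coherent state.

We prove that a dominant trajectory exists
\begin{itemize}
\item for every Hamiltonian in our class, up to a time proportional to the width of the tube;
\item up to any given time, if the non-Hermitian part is small but independent of $\veps$;
\item as long as the boundary value problem is solvable in the tube, if $\Im D^2\ham_t\le0$ there;
\item for all times, near an equilibrium away from which the damping grows at least linearly. This includes Schr\"odinger operators with absorbing potentials.
\end{itemize}

One might hope, as in the quadratic case, that positivity of the Lagrangian subspace is the only condition needed, and, as in the Hermitian case, that smooth symbols suffice. Both statements are false. For multiplication operators we show that \eqref{eq:intro} holds \emph{if and only if} the trajectory is dominant, and dominance can be lost while positivity persists. For a family of heat equations we show that the wavepacket jumps immediately whenever the potential is not analytic, and that the dependence of the time range on the width of the tube is optimal. We also find that the equation of \cite{GS11} for the centre is correct, while the closed equation for the metric proposed there does not give the semiclassical limit. We do not prove that dominance is necessary for general Hamiltonians.

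The proof rests on a maximum principle for the Bargmann transform. Exponential weights on phase space are a standard tool of analytic microlocal analysis \cite{Sjo82,Mar02}, and weights evolving by a Hamilton--Jacobi equation appear in \cite{HSS05}. We estimate Weyl operators by writing them as superpositions of translations, as in \cite{HLSZ}. The argument at a maximum point follows the PDE approach to large deviations \cite{ES89}.

Section~\ref{sec:traj} introduces the classical objects, and Section~\ref{sec:weights} proves the weighted estimates. Section~\ref{sec:time} contains the main theorem. Section~\ref{sec:range} constructs dominant trajectories, and Section~\ref{sec:ex} discusses the two families of examples. The appendix recalls why \eqref{eq:ivp} is well posed.

\section{Complex trajectories}\label{sec:traj}

We write $z=(p,q)$, $\hat z=(-\ui\veps\nabla_x,x)$ and $\la z\ra=(1+|z|^2)^{1/2}$, and we set
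\[
\Omega=\begin{pmatrix}0&-\Id_n\\ \Id_n&0\end{pmatrix},\qquad \Pi=\Id_{2n}+\ui\Omega\ ,\qquad \chi(z)=\la z\ra-1\ .
\]
The function $\chi$ is comparable to $\min(|z|,|z|^2)$ and satisfies $|z||\nabla\chi|\le2\chi$. A dot denotes the bilinear product, and the $L^2$ product is antilinear in its first entry. Throughout, $0<\veps\le1$, and $C,\kappa$ are positive constants independent of $\veps$.

\subsection{Wavepackets}

A matrix $Z=(P;Q)\in\C^{2n\times n}$ with $Z^T\Omega Z=0$ is a \emph{positive} Lagrangian frame if $\frac1{2\ui}Z^*\Omega Z>0$. It is \emph{normalised} if this matrix is the identity. The range $L$ of a positive frame contains no nonzero real vector, so $\Im:L\to\R^{2n}$ is a real isomorphism. We put
\[
\varphi_0(Z;x)=(\pi\veps)^{-n/4}(\det Q)^{-1/2}\ue^{\frac{\ui}{2\veps}x\cdot PQ^{-1}x}\ ,\qquad
A^\dagger(Z)=-\tfrac{\ui}{\sqrt{2\veps}}Z^*\Omega\hat z\ .
\]
For normalised $Z$ the Hagedorn wavepackets $\varphi_\alpha(Z)=(\alpha!)^{-1/2}A^\dagger(Z)^\alpha\varphi_0(Z)$ form an orthonormal basis of $L^2(\R^n)$ \cite{Hag98}. We fix a normalised frame $Z_0$ with range $L_0$, and a point $z_0\in\R^{2n}$.

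The first identity below is the algebraic content of \cite[Theorem~4.5]{LST}. The second is Taylor's formula combined with the gradient formula \cite[Lemma~C.3]{LST}.

\begin{prop}[Polynomial recursion, \cite{LST}]\label{prop:LST}
Let $S$ be a complex symplectic matrix such that $SZ_0$ is positive. Set
\begin{gather*}
N=\bigl(\tfrac1{2\ui}(SZ_0)^*\Omega SZ_0\bigr)^{-1/2},\qquad Z=SZ_0N\ ,\qquad \ue^\beta=(\det N)^{1/2},\\
G=\Omega^T\Re(ZZ^*)\Omega\ ,\qquad M=\tfrac14(S\bar Z_0)^TG(S\bar Z_0)\ ,
\end{gather*}
and define $q_0=1$, $q_{\alpha+e_j}(x)=x_jq_\alpha(x)-e_j\cdot M\nabla q_\alpha(x)$. Then
\begin{align}
A^\dagger(\bar SZ_0)^\alpha\varphi_0(SZ_0)&=\ue^\beta q_\alpha(NA^\dagger(Z))\varphi_0(Z)\ ,\label{eq:LST}\\
q_\alpha(x+\sigma)&=\sum_{\gamma\le\alpha}\binom\alpha\gamma\sigma^{\alpha-\gamma}q_\gamma(x)\ .\label{eq:appell}
\end{align}
\end{prop}

The translation $T(w)=\exp(-\frac\ui\veps w\cdot\Omega\hat z)$, $w=(p,q)$, acts by $T(w)\psi(x)=\ue^{\frac\ui\veps p\cdot(x-q/2)}\psi(x-q)$. On sums of polynomials times Gaussians this makes sense for complex $w$. There the adjoint of $T(w)$ is $T(-\bar w)$, and
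\begin{equation}\label{eq:T}
T(w)T(w')=\ue^{-\frac{\ui}{2\veps}w\cdot\Omega w'}T(w+w')\ ,\qquad T(-w)\hat z\,T(w)=\hat z+w\ .
\end{equation}
Moreover, $T(l)\varphi_0(Z)=\varphi_0(Z)$ for $l$ in the range of $Z$.

\subsection{Hamiltonians and barriers}

For $K\subset\R^{2n}$ let $\cT(K)=\R^{2n}+\ui K$. Let $B\subset\R^{2n}$ be open and convex with $0\in B$.

\begin{Def}[Admissible Hamiltonian]
A continuous function $(s,z)\mapsto\ham_s(z)$ on $[0,\infty[\,\times\cT(B)$ is {\em admissible} if it is holomorphic in $z$ and if, locally uniformly in $s$, the Hessian $D^2\ham_s$ is bounded on $\cT(K)$ for every compact $K\subset B$, and $\Im\ham_s$ is bounded above on $\R^{2n}$.
\end{Def}

By Cauchy's estimates the higher derivatives are also bounded on $\cT(K)$. An example is the waveguide $\frac12(p^2+q^2)-5\ui\tanh(q/5)$ of \cite{GS11}. For admissible $\ham$ and initial data in the Schwartz space $\cS$, the Schr\"odinger equation has a unique solution that is $C^1$ in time with values in $\cS$, see Appendix~\ref{app}.

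A \emph{connecting trajectory} for the time $t$ is a solution $w:[0,t]\to\cT(B)$ of
\begin{equation}\label{eq:bvp}
\dot w_s=\Omega\nabla\ham_s(w_s)\ ,\qquad w_0\in z_0+L_0\ ,\qquad w_t\in\R^{2n}\ .
\end{equation}
Its linearised flow, action and Taylor remainder are given by
\begin{gather*}
\dot S_s=\Omega D^2\ham_s(w_s)S_s\ ,\qquad S_0=\Id_{2n}\ ,\\
a_s=\tfrac12w_0\cdot\Omega z_0-\int_0^s\bigl(\tfrac12w_\tau\cdot\Omega\dot w_\tau+\ham_\tau(w_\tau)\bigr)d\tau\ ,\\
R_s(z)=\ham_s(w_s+z)-\ham_s(w_s)-\nabla\ham_s(w_s)\cdot z\ .
\end{gather*}
We write $R_s^{(\ell)}$ for the homogeneous Taylor term of $R_s$ of degree $\ell$.

We will use the coordinates $y=(q-\ui p)/\sqrt2$ and $y'=(q+\ui p)/\sqrt2$. For $S_sZ_0=(P_s;Q_s)$ put $X_s=Q_s-\ui P_s$ and $Y_s=Q_s+\ui P_s$. Whenever $X_s$ is invertible, $W_s=Y_sX_s^{-1}$ is symmetric, and we define a real quadratic form on $\R^{2n}$ by
\[
\Theta_s(z)=\tfrac12|y|^2-\tfrac12\Re(y\cdot W_sy)\ .
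\]
We have $\frac1{2\ui}(S_sZ_0)^*\Omega S_sZ_0=\frac14(X_s^*X_s-Y_s^*Y_s)$ and $\|W_s\|=\max_{|y|=1}\Re(y\cdot W_sy)$. Hence $S_sZ_0$ is positive if and only if $\Theta_s$ is defined and positive definite. This is the case for $s=0$.

\begin{Def}[Barrier]\label{def:barrier}
A {\em barrier} for a connecting trajectory $w$ is a smooth real function $g_s(z)$ on $[0,t]\times\R^{2n}$, with bounded second and third $z$-derivatives, such that
\begin{itemize}
\item[(B1)] $g_s(0)=0$, $\nabla g_s(0)=0$, and $\Im w_s-\Omega\nabla g_s(z)$ stays in a compact subset of $B$;
\item[(B2)] $\pa_sg_s(z)+\Im R_s\bigl(z-\Pi\nabla g_s(z)\bigr)\le0$;
\item[(B3)] $g_0\le\theta\,\Theta_0$ for some $\theta\in\,]0,1[$, and $g_t\ge0$.
\end{itemize}
The trajectory is {\em dominant} if it has a barrier.
\end{Def}

The function $\ue^{-g_s/\veps}$ will bound the solution in a frame that moves with $w$. Thus $g_t\ge0$ says that no other part of phase space has overtaken $w_t$. The simplest barrier is $g=0$, which works if $\Im R_s\le0$ on $\R^{2n}$.

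\begin{lem}[Strict barriers]\label{lem:strict}
Let $g$ be a barrier. There are $\Lambda,\eta_0>0$ such that for $0<\eta\le\eta_0$ the function $g_s^\eta=g_s+\eta\ue^{-\Lambda s}\chi$ is a barrier, with $\theta$ replaced by $(1+\theta)/2$, and
\begin{equation}\label{eq:strict}
\pa_sg_s^\eta+\Im R_s(z-\Pi\nabla g_s^\eta)\le-\eta\ue^{-\Lambda s}\chi(z)\ .
\end{equation}
\end{lem}

\begin{proof}
Conditions (B1) and (B3) hold for small $\eta$, because $|\nabla\chi|\le1$ and $\chi\le C\Theta_0$. We have $|\nabla g_s^\eta|\le C|z|$ and, on the relevant tube, $|\nabla R_s(\zeta)|\le C|\zeta|$. Replacing $g$ by $g^\eta$ therefore changes the second term of (B2) by at most $C|z|\,\eta\ue^{-\Lambda s}|\nabla\chi|\le2C\eta\ue^{-\Lambda s}\chi$. Take $\Lambda=2C+1$.
\end{proof}

\subsection{Positivity}

The subspace $S_sL_0$ need not be positive at intermediate times. A barrier nevertheless keeps $X_s$ invertible and forces positivity at the final time.

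\begin{lem}[Positivity]\label{lem:pos}
Let $g$ be a barrier and $g_s^{(2)}$ its quadratic Taylor polynomial at $0$. Then $X_s$ is invertible and $\Theta_s-g_s^{(2)}\ge\kappa|z|^2$ for all $s\in[0,t]$. In particular, $S_tZ_0$ is positive.
\end{lem}

\begin{proof}
Write $R_s^{(2)}=\frac12y\cdot\sA y+y\cdot\sB y'+\frac12y'\cdot\sC y'$ with $\sA$ and $\sC$ symmetric. The linearised flow reads $\ui\dot X=-\sB^TX-\sC Y$, $\ui\dot Y=\sA X+\sB Y$. On the maximal interval starting at $0$ on which $X_s$ is invertible, this gives
\begin{equation}\label{eq:ric}
\ui\dot X=-(\sB^T+\sC W)X\ ,\qquad \ui\dot W=\sA+\sB W+W\sB^T+W\sC W\ .
\end{equation}
The point $z-\Pi\nabla\Theta_s(z)$ has the coordinates $(y,W_sy)$. So \eqref{eq:ric} implies
\[
\pa_s\Theta_s+\Im R_s^{(2)}(z-\Pi\nabla\Theta_s)=0\ .
\]
Expanding (B2) at $z=0$ shows that $g_s^{(2)}$ satisfies the same relation with $\le$ in place of equality. Hence $\Delta_s=\Theta_s-g_s^{(2)}$ satisfies $\pa_s\Delta_s+b_s\cdot\nabla\Delta_s\ge0$ for a real vector field $b_s$ that is linear in $z$. Thus $\Delta_s$ does not decrease along the flow of $b_s$. Since $\Delta_0\ge(1-\theta)\Theta_0$, the form $\Delta_s$ stays positive definite.

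It follows that $\Theta_s\ge-C|z|^2$, which bounds $\|W_s\|$. By \eqref{eq:ric} the inverse of $X_s$ is then bounded, so the interval is all of $[0,t]$. The coefficients of $b_s$ are bounded too, and Gronwall's inequality gives $\Delta_s\ge\kappa|z|^2$. Finally, $g_t\ge0$ implies $g_t^{(2)}\ge0$, so that $\Theta_t\ge\kappa|z|^2$.
\end{proof}

\section{Weighted estimates}\label{sec:weights}

\subsection{Bargmann transform}

Let $\phi(x)=(\pi\veps)^{-n/4}\ue^{-|x|^2/2\veps}$ and $\cB\psi(z)=\la T(z)\phi,\psi\ra$ for $z\in\R^{2n}$. We use the standard properties of this transform, see \cite{CR12}. It satisfies $\|\cB\psi\|^2=(2\pi\veps)^n\|\psi\|^2$ and maps Schwartz functions to Schwartz functions. We call $u$ a \emph{Bargmann function} if $\ue^{|z|^2/4\veps}u$ is holomorphic in $y$. Every $\cB\psi$ is of this type. The operators $(\hat q-\ui\hat p)/\sqrt2$ and $(\hat q+\ui\hat p)/\sqrt2$ act on the holomorphic factor as $y$ and $\veps\nabla_y$. So $\Op[\pol]$, for a polynomial $\pol$, acts as a differential operator on locally defined Bargmann functions.

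For real $k$, \eqref{eq:T} gives $\cB(\ue^{\ui k\cdot\hat z}\psi)(z)=\ue^{\ui k\cdot z/2}\cB\psi(z+\veps\Omega k)$. Given a Bargmann function $u$ and $z,\xi\in\R^{2n}$, we set
\begin{equation}\label{eq:Gamma}
\zeta=z-\Pi\xi\ ,\qquad \Gamma(k)=\ue^{\ui k\cdot(z/2-\zeta)}u(z+\veps\Omega k)\ .
\end{equation}
Then
\begin{equation}\label{eq:gen}
\Op[\pol(\cdot-\zeta)]u(z)=\pol(-\ui\nabla_k)\Gamma(0)\ ,\qquad |\Gamma(k)|=\ue^{\xi\cdot\Omega k}|u(z+\veps\Omega k)|\ .
\end{equation}
The function $\ue^{\veps|k|^2/4}\Gamma(k)$ is holomorphic in $k_p+\ui k_q$. Indeed, up to a constant it is the holomorphic factor of $u$ at $y+\veps(k_p+\ui k_q)/\sqrt2$, multiplied by $\exp((\xi-z/2)\cdot(\ui k+\Omega k))$.

\subsection{Symbol estimates}

We fix a compact convex set $K\subset B$ with $0\in K$, and $d>0$ such that the closed $d$-neighbourhood $K'$ of $K$ lies in $B$.

\begin{lem}[Symbol estimate]\label{lem:symb}
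Let $f\in C^2(\R^{2n})$ be real with $|D^2f|\le C_0$. Let $z\in\R^{2n}$, $\zeta=z-\Pi\nabla f(z)$ and $\gamma\in\N_0^{2n}$.
\begin{itemize}
\item[(i)] If $u$ is a Bargmann function with $|u|\le\ue^{-f/\veps}$ on the ball of radius $\sqrt\veps$ around $z$, then
\[
|\Op[(\cdot-\zeta)^\gamma]u(z)|\le C\veps^{|\gamma|/2}\ue^{-f(z)/\veps}\ .
\]
If $\ue^{f/\veps}|u|$ has a nonzero local maximum at $z$, the left side vanishes for $|\gamma|=1$.
\item[(ii)] Suppose that $-\Omega\nabla f$ takes values in $K$, that $\psi\in\cS$, and that $|\cB\psi|\le\ue^{-f/\veps}$ on $\R^{2n}$. If $F$ is holomorphic on $\cT(B)$ and $|F|\le1$ on $\cT(K')$, then
\[
\bigl|\cB\bigl(\Op[(\cdot-\zeta)^\gamma F]\psi\bigr)(z)\bigr|\le C\veps^{|\gamma|/2}\ue^{-f(z)/\veps}\ .
\]
\end{itemize}
The constants depend only on $n$, $\gamma$, $C_0$ and, in (ii), on $K$ and $d$.
\end{lem}

\begin{proof}
We use \eqref{eq:Gamma} with $\xi=\nabla f(z)$, and with $u=\cB\psi$ in case (ii). Put
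\[
h(k)=\veps^{-1}\bigl(f(z+\veps\Omega k)-f(z)\bigr)-\xi\cdot\Omega k\ .
\]
Then $|\Gamma|\le\ue^{-f(z)/\veps-h}$ and $|\nabla h(k)|\le C_0\veps|k|$. On the ball of radius $(\sqrt\veps+\veps|k|)^{-1}$ around $k$, both $h$ and $\veps|\cdot|^2/4$ vary by a bounded amount. Cauchy's estimates for the holomorphic function above therefore give
\begin{equation}\label{eq:cauchy}
|\pa^\nu\Gamma(k)|\le C_\nu(\sqrt\veps+\veps|k|)^{|\nu|}\ue^{-f(z)/\veps-h(k)}\ .
\end{equation}
For $k=0$ this uses $u$ only within distance $\sqrt\veps$ of $z$, and \eqref{eq:gen} yields the estimate in (i). At a nonzero local maximum, $\ue^{\veps|k|^2/4}|\Gamma(k)|$ is stationary and nonzero at $k=0$. Holomorphy then gives $\nabla\Gamma(0)=0$, which proves (i).

For (ii) let $\varrho=1+\operatorname{diam}K'$ and
\[
F_1(z')=F(z')\bigl(\varrho^2+(z'-\zeta)\cdot(z'-\zeta)\bigr)^{-n-1},\qquad \pol(z')=z'^\gamma(\varrho^2+z'\cdot z')^{n+1}\ .
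\]
Since $\Im\zeta\in K$, we have $|F_1(z')|\le\la\Re(z'-\zeta)\ra^{-2n-2}$ on $\cT(K')$. Write $F_1(z')=\int\tilde F_1(k)\ue^{\ui k\cdot z'}dk$. Shifting the contour in the Fourier transform shows that $|\tilde F_1(k)|\le C\ue^{k\cdot b}$ for every $b\in K'$. The symbol in (ii) is $\pol(\cdot-\zeta)F_1$, so the quantity to be estimated equals
\[
\int_{\R^{2n}}\tilde F_1(k)\,\ue^{\ui k\cdot\zeta}\,\pol(-\ui\nabla_k)\Gamma(k)\,dk\ .
\]
We have $|\ue^{\ui k\cdot\zeta}|\ue^{-h(k)}=\ue^{-k\cdot b_k}$, where $b_k=-\int_0^1\Omega\nabla f(z+\tau\veps\Omega k)d\tau\in K$. Choose $b=b_k-dk/|k|$. All monomials of $\pol$ have degree at least $|\gamma|$. By \eqref{eq:cauchy} the integrand is therefore at most
\[
C\veps^{|\gamma|/2}\ue^{-f(z)/\veps}\la k\ra^{|\gamma|+2n+2}\ue^{-d|k|}\ .\qedhere
\]
\end{proof}

\subsection{Maximum principle}

\begin{prop}[Maximum principle]\label{prop:max}
Let $\ham$ be admissible, let $\psi(s)\in\cS$ solve the Schr\"odinger equation, and put $u_s=\cB\psi(s)$. Let $f\in C^1([0,t]\times\R^{2n})$ be real, with $f_s\in C^2$, $|D^2f_s|\le C_0$ and $-\Omega\nabla f_s\in K$. Assume that
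\begin{equation}\label{eq:HJ}
\pa_sf_s+\Im\ham_s(z-\Pi\nabla f_s)\le\lambda
\end{equation}
for a constant $\lambda$.
\begin{itemize}
\item[(i)] If $\ue^{f_s/\veps}u_s\to0$ as $|z|\to\infty$, uniformly in $s$, then
\[
\sup\ue^{f_s/\veps}|u_s|\le\ue^{(\lambda/\veps+C)s}\sup\ue^{f_0/\veps}|u_0|\ .
\]
\item[(ii)] If $\lambda=0$ and $\ue^{f_0/\veps}u_0$ is bounded, then $\ue^{f_s/\veps}u_s$ is bounded on $[0,t]\times\R^{2n}$ for each fixed $\veps$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), suppose that $\Xi=\ue^{-(\lambda/\veps+C')s}\ue^{f_s/\veps}|u_s|$ attains a positive maximum at a point $(s,z)$ with $s>0$. With $\zeta=z-\Pi\nabla f_s(z)$, Taylor's formula gives
\[
\ham_s=\ham_s(\zeta)+\nabla\ham_s(\zeta)\cdot(\cdot-\zeta)+\sum_{|\gamma|=2}(\cdot-\zeta)^\gamma F_\gamma\ ,
\]
where the $F_\gamma$ are holomorphic and uniformly bounded on $\cT(K')$. By Lemma~\ref{lem:symb} the linear term does not contribute at $z$, and
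\[
\ui\veps\pa_su_s(z)=\bigl(\ham_s(\zeta)+O(\veps)\bigr)u_s(z)\ .
\]
Together with \eqref{eq:HJ} this yields $0\le\veps\pa_s\log\Xi\le(C-C')\veps$, which is impossible for $C'>C$. So the maximum is attained at $s=0$.

For (ii), take a smooth $\vartheta$ with $0\le\vartheta'\le1$ that is the identity on $]-\infty,0]$ and constant on $[2,\infty[$. The weights $f^j=j+\vartheta(f-j)$ are bounded above, so they satisfy the decay assumption of (i). Their Hessians are bounded uniformly in $j$. Moreover, $\nabla f^j=\tau\nabla f$ and $\pa_sf^j=\tau\pa_sf$ with $\tau\in[0,1]$. The function $F(\tau)=\Im\ham_s(z-\tau\Pi\nabla f_s)$ has a bounded second derivative. Hence
\[
\pa_sf^j_s+\Im\ham_s(z-\Pi\nabla f^j_s)\le F(\tau)-\tau F(1)\le(1-\tau)F(0)+C\le\lambda'\ ,
\]
where $\lambda'$ does not depend on $j$, because $\Im\ham_s$ is bounded above on $\R^{2n}$. Apply (i) to $f^j\le f$ and let $j\to\infty$.
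\end{proof}

\section{Time evolution}\label{sec:time}

Throughout this section $\ham$ is admissible and $w$ is a dominant trajectory on $[0,t]$.

\subsection{Moving frame}

The complex translation $T(-w_s)$ cannot be applied to an arbitrary Schwartz function. Its composition with $\cB$ can, and we define it, with a phase factor, by
\[
\cB_s\psi(z)=\ue^{-\frac\ui\veps a_s}\la T(\bar w_s)T(z)\phi,\psi\ra\ .
\]
This is a Bargmann function. We also put
\[
\xi_s=\Omega\Im w_s\ ,\qquad \tilde z_s=\Re w_s+\xi_s\ ,\qquad f_s^0=\Im a_s+\tfrac12\xi_s\cdot\tilde z_s\ ,
\]
so that $w_s=\tilde z_s-\Pi\xi_s$.

\begin{lem}[Moving frame]\label{lem:frame}
For $\psi\in\cS$ and every polynomial $\pol$,
\begin{equation}\label{eq:frame}
|\cB_s\psi(z)|=\ue^{(f_s^0+\xi_s\cdot z)/\veps}|\cB\psi(\tilde z_s+z)|\ ,\qquad
\Op[\pol]\cB_s\psi=\cB_s\Op[\pol(\cdot-w_s)]\psi\ .
\end{equation}
A solution of the Schr\"odinger equation satisfies
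\begin{equation}\label{eq:moving}
\ui\veps\pa_s\bigl(\cB_s\psi(s)\bigr)=\cB_s\Op[R_s(\cdot-w_s)]\psi(s)\ .
\end{equation}
If $g$ is a barrier, then the function $f$ defined by $f_s(\tilde z_s+z)=f_s^0+\xi_s\cdot z+g_s(z)$ satisfies the assumptions of Proposition~\ref{prop:max} with $\lambda=0$.
\end{lem}

\begin{proof}
The vector $\bar\Pi\xi_s$ lies in the range of the frame $(\ui\Id_n;\Id_n)$ of $\phi$, so $T(-\bar\Pi\xi_s)\phi=\phi$. By \eqref{eq:T},
\[
T(\bar w_s)T(z)\phi=\exp\bigl(-\tfrac{\ui}{2\veps}[\bar w_s\cdot\Omega z+(\tilde z_s+z)\cdot\Omega\bar\Pi\xi_s]\bigr)T(\tilde z_s+z)\phi\ .
\]
The square bracket has imaginary part $2\xi_s\cdot z+\xi_s\cdot\tilde z_s$, which gives the first identity in \eqref{eq:frame}. On polynomials times Gaussians we have $\cB_s=\ue^{-\ui a_s/\veps}\cB T(-w_s)$. There \eqref{eq:T} gives the second identity, and also
\[
\ui\veps\pa_s\cB_s=\cB_s\bigl(\dot a_s-\tfrac12w_s\cdot\Omega\dot w_s-\dot w_s\cdot\Omega\hat z\bigr)
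=-\cB_s\bigl(\ham_s(w_s)+\nabla\ham_s(w_s)\cdot(\hat z-w_s)\bigr)\ .
\]
Both extend to $\cS$ by density, and \eqref{eq:moving} follows.

For the last claim let $\zeta=z-\Pi\nabla g_s(z)$. At the point $\tilde z_s+z$ the argument of $\ham_s$ in \eqref{eq:HJ} is $w_s+\zeta$. By (B1) its imaginary part $-\Omega\nabla f_s$ stays in a compact subset of $B$, whose convex hull with $0$ serves as $K$. The definition of $a_s$ and the relation $\nabla\ham_s(w_s)=-\Omega\dot w_s$ give
\[
\dot f_s^0=\xi_s\cdot\dot{\tilde z}_s-\Im\ham_s(w_s)\ ,\qquad
\Im\bigl(\nabla\ham_s(w_s)\cdot\zeta\bigr)=-\dot\xi_s\cdot z+\dot{\tilde z}_s\cdot\nabla g_s\ .
\]
Also $\pa_sf_s=\dot f^0_s+\dot\xi_s\cdot z-(\xi_s+\nabla g_s)\cdot\dot{\tilde z}_s+\pa_sg_s$. Adding these, we obtain
\[
\pa_sf_s+\Im\ham_s(w_s+\zeta)=\pa_sg_s+\Im R_s(\zeta)\le0\ .\qedhere
\]
\end{proof}

\subsection{Approximate solutions}

By Lemma~\ref{lem:pos} we may define the Bargmann function
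\[
E_s(z)=\det(X_s/2)^{-1/2}\exp\bigl(-\tfrac1{2\veps}|y|^2+\tfrac1{2\veps}y\cdot W_sy\bigr)\ ,\qquad |E_s|\le C\ue^{-\Theta_s/\veps}\ .
\]
If $S_sZ_0$ is positive, a Gaussian integration gives $E_s=\pm\cB\varphi_0(S_sZ_0)$. We take the square root continuous in $s$ with $E_0=\cB\varphi_0(Z_0)$. The sign of $\varphi_0(S_tZ_0)$ is then fixed by $E_t=\cB\varphi_0(S_tZ_0)$. The following is the usual wavepacket expansion \cite{Hag98,CR12}, carried out along $w$.

\begin{lem}[Approximate solutions]\label{lem:approx}
Let $\gamma\in\N_0^n$. There are polynomials $\pol_j(s,\cdot)$ of degree at most $|\gamma|+3j$, independent of $\veps$, such that the functions $v_s^{(j)}=\pol_j(s,y/\sqrt\veps)E_s$ satisfy
\begin{equation}\label{eq:hier}
\ui\veps\pa_sv_s^{(j)}=\sum_{\ell=0}^j\veps^{-\ell/2}\Op[R_s^{(\ell+2)}]v_s^{(j-\ell)}\ ,
\end{equation}
with $v_s^{(0)}=(\gamma!)^{-1/2}A^\dagger(\bar S_sZ_0)^\gamma E_s$ and $v_0^{(j)}=0$ for $j\ge1$.
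\end{lem}

\begin{proof}
On the holomorphic factor, $\Op[R_s^{(2)}]$ acts as
\[
\tfrac12y\cdot\sA y+\veps y\cdot\sB\nabla_y+\tfrac{\veps^2}2\nabla_y\cdot\sC\nabla_y+\tfrac\veps2\tr\sB\ .
\]
So \eqref{eq:ric} shows that $E_s$ solves the equation for $j=0$. The components of $A^\dagger(\bar S_sZ_0)$ commute with $\ui\veps\pa_s-\Op[R_s^{(2)}]$, as in \cite[Lemma~4.1]{LST}. Hence $v^{(0)}$ solves it as well.

Now use $y/\sqrt\veps$ as the variable. The operator $\veps^{-\ell/2}\Op[R_s^{(\ell)}]$ becomes independent of $\veps$ and raises the degree of the prefactor of $E_s$ by at most $\ell$. The operator $\ui\pa_s-\veps^{-1}\Op[R_s^{(2)}]$ acts on the prefactor as
\[
\ui\pa_s-y\cdot(\sB+W\sC)\nabla_y-\tfrac12\nabla_y\cdot\sC\nabla_y\ ,
\]
which does not raise the degree. Thus \eqref{eq:hier} is an inhomogeneous linear differential equation in the finite dimensional space of polynomials of degree at most $|\gamma|+3j$.
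\end{proof}

\subsection{Excited state propagation}

By Lemma~\ref{lem:pos}, Proposition~\ref{prop:LST} applies to $S=S_t$. We denote the resulting objects by $N_t$, $Z_t$, $\beta_t$, $G_t$, $M_t$ and $q_\alpha$.

\begin{thm}[Excited state evolution]\label{thm:main}
Let $\ham$ be admissible, and let $w$ be a dominant trajectory on $[0,t]$ with $w_0=z_0+Z_0c$ and $w_t=z_t$. For $\alpha\in\N_0^n$ set $\sigma=\sqrt{2/\veps}\,c$ and
\[
\Psi_\alpha=\frac1{\sqrt{\alpha!}}\,q_\alpha\bigl(N_tA^\dagger(Z_t)+\sigma\bigr)\varphi_0(Z_t)\ .
\]
Then the solution of \eqref{eq:ivp} satisfies
\begin{equation}\label{eq:main}
\psi(t)=\ue^{\frac\ui\veps a_t+\beta_t}\,T(z_t)(\Psi_\alpha+r)\ ,\qquad \|r\|\le C\sqrt\veps\,\|\Psi_\alpha\|\ .
\end{equation}
Moreover, with $\omega_{\alpha\gamma}=\binom\alpha\gamma\sqrt{\gamma!/\alpha!}\,\sigma^{\alpha-\gamma}$, there are numbers $b_{j\gamma\nu}$ independent of $\veps$ such that for every $m\ge1$
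\begin{equation}\label{eq:all}
\Bigl\|r-\sum_{j=1}^{m-1}\veps^{j/2}\sum_{\gamma\le\alpha}\omega_{\alpha\gamma}\sum_{|\nu|\le|\gamma|+3j}b_{j\gamma\nu}\varphi_\nu(Z_t)\Bigr\|\le C_m\veps^{m/2}\|\Psi_\alpha\|\ .
\end{equation}
The constants depend only on $m$, $\alpha$, $Z_0$, $\ham$, $\theta$, the compact set in (B1), and upper bounds for $t$, $|w|$, $|D^2g|$ and $|D^3g|$.
\end{thm}

We first compare with the quadratic case. There $R_s=R_s^{(2)}$, all corrections vanish, and $r=0$. No estimate is needed then, so the formula also holds for non-admissible quadratic forms as long as $S_sZ_0$ stays positive. For $z_0=0$ we have $w=0$ and recover \cite[Theorem~4.5]{LST}.

For $z_0\ne0$ the shift $\sigma$ is needed even in the quadratic case, and it should be added to the statement of \cite[Theorem~4.9]{LST}. For example, take $n=1$, $\ham=-\frac\ui2q^2$, $Z_0=(\ui;1)$ and $\alpha=1$. The solution $\ue^{-tx^2/2\veps}\psi(0)$ keeps its zero at the initial position, while the centre moves towards the origin. Without the shift the zero would move with the centre.

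\begin{proof}
\emph{Step 1: Initial data.} Let $l=Z_0c$. By \eqref{eq:T} we have $T(z_0)=\ue^{\ui a_0/\veps}T(w_0)T(-l)$ and $T(-l)A^\dagger(Z_0)T(l)=A^\dagger(Z_0)+\sigma$. Since $T(-l)$ fixes $\varphi_0(Z_0)$,
\begin{equation}\label{eq:split}
\psi(0)=\sum_{\gamma\le\alpha}\omega_{\alpha\gamma}\,\ue^{\frac\ui\veps a_0}T(w_0)\varphi_\gamma(Z_0)\ .
\end{equation}
Fix $\gamma$, let $\psi_\gamma$ be the solution with initial value $\ue^{\ui a_0/\veps}T(w_0)\varphi_\gamma(Z_0)\in\cS$, and put $v_s=\cB_s\psi_\gamma(s)$. Then $v_0=\cB\varphi_\gamma(Z_0)=v_0^{(0)}$. By Lemma~\ref{lem:pos} we can choose $\eta\in\,]0,\eta_0/3]$ and $\delta>0$ such that
\begin{equation}\label{eq:ball}
\Theta_s\ge g_s^{3\eta}\qquad\text{for } |z|\le\delta\ ,\ s\in[0,t]\ .
\end{equation}
We will repeatedly use that any power of $|z|/\sqrt\veps$ is bounded by $C\ue^{\kappa\chi(z)/\veps}$, for any given $\kappa>0$.

\emph{Step 2: Global bound.} By (B3) for $g^{3\eta}$ we have
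\[
|v_0|\le C(1+|z|/\sqrt\veps)^{|\gamma|}\ue^{-\Theta_0/\veps}\le C\ue^{-g_0^{3\eta}/\veps}\ .
\]
Lemma~\ref{lem:frame} and Proposition~\ref{prop:max}(ii) show that $\ue^{g^{3\eta}/\veps}v$ is bounded for each $\veps$. Hence $\ue^{g^{2\eta}/\veps}v$ tends to zero at infinity, and Proposition~\ref{prop:max}(i) gives
\begin{equation}\label{eq:global}
|v_s|\le C\ue^{-g_s^{2\eta}/\veps}\qquad\text{on }\R^{2n}\ ,
\end{equation}
with $C$ independent of $\veps$.

\emph{Step 3: A local equation.} Let $\tilde R_s=\sum_{\ell=2}^{m+1}R_s^{(\ell)}$. Then
\[
(R_s-\tilde R_s)(\cdot-w_s)=\sum_{|\nu|=m+2}(\cdot-w_s)^\nu F_\nu\ ,
\]
where the $F_\nu$ are holomorphic and bounded on $\cT(K')$. For $\zeta=z-\Pi\nabla g_s^{2\eta}(z)$ we have $|\zeta|\le C|z|$. We expand $(\cdot-w_s)^\nu$ in powers of $\cdot-(w_s+\zeta)$ and apply Lemma~\ref{lem:symb}(ii) at $\tilde z_s+z$, with the weight that Lemma~\ref{lem:frame} associates to $g^{2\eta}$. With \eqref{eq:frame}, \eqref{eq:moving} and \eqref{eq:global} this yields
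\[
\bigl|(\ui\veps\pa_s-\Op[\tilde R_s])v_s\bigr|\le C(\sqrt\veps+|z|)^{m+2}\ue^{-g_s^{2\eta}/\veps}\le C\veps^{1+m/2}\ue^{-g_s^\eta/\veps}\ .
\]
Next let $\tilde v=\sum_{j<m}\veps^{j/2}v^{(j)}$. By \eqref{eq:hier}, $(\ui\veps\pa_s-\Op[\tilde R_s])\tilde v_s$ is $\veps^{1+m/2}E_s$ times a polynomial in $y/\sqrt\veps$ with bounded coefficients. By \eqref{eq:ball}, the error $e=v-\tilde v$ therefore satisfies, for $|z|\le\delta$,
\begin{equation}\label{eq:err}
e_0=0\ ,\qquad |e_s|\le C\ue^{-g_s^{2\eta}/\veps}\ ,\qquad
\bigl|(\ui\veps\pa_s-\Op[\tilde R_s])e_s\bigr|\le C\veps^{1+m/2}\ue^{-g_s^\eta/\veps}\ .
\end{equation}

\emph{Step 4: Local error bound.} Now put $\zeta=z-\Pi\nabla g_s^\eta(z)$. We have $|R_s(\zeta)-\tilde R_s(\zeta)|\le C|z|^3$ near the origin. After decreasing $\delta$, \eqref{eq:strict} gives
\begin{equation}\label{eq:locHJ}
\pa_sg_s^\eta+\Im\tilde R_s(\zeta)\le0\qquad\text{for }|z|\le\delta\ .
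\end{equation}
Let $\mu$ be the maximum of $\Xi=\ue^{-C's}\ue^{g_s^\eta/\veps}|e_s|$ on $[0,t]\times\{|z|\le\delta\}$. We claim that $\mu\le C\veps^{m/2}$ for a suitable $C'$. We may assume that $\mu>0$ and, by \eqref{eq:err}, that $\sqrt\veps\le\delta/2$. The maximum is then attained at a point $(s,z)$ with $s>0$.

If $|z|\ge\delta/2$, then \eqref{eq:err} gives $\mu\le C\ue^{-\kappa/\veps}$. Otherwise we expand the polynomial $\tilde R_s$ at $\zeta$, and Lemma~\ref{lem:symb}(i) gives $\Op[\tilde R_s]e_s(z)=(\tilde R_s(\zeta)+O(\veps))e_s(z)$. By \eqref{eq:err} and \eqref{eq:locHJ},
\[
0\le\veps\pa_s\log\Xi\le(C-C')\veps+C\veps^{1+m/2}/\mu\ .
\]
Taking $C'=C+1$ proves the claim.

\emph{Step 5: The final time.} Since $g_t\ge0$, we have $g_t^\eta\ge\eta\ue^{-\Lambda t}\chi$. So Step 4 gives
\[
|e_t|\le C\veps^{m/2}\ue^{-\kappa\chi/\veps}
\]
for $|z|\le\delta$. For $|z|\ge\delta$ the same bound holds for $v_t$ by \eqref{eq:global}, and for $\tilde v_t$ because $\Theta_t$ is positive definite. Hence
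\begin{equation}\label{eq:L2}
(2\pi\veps)^{-n}\int_{\R^{2n}}|e_t|^2dz\le C\veps^m\ .
\end{equation}
As $w_t=z_t$ is real, $v_t$ is the Bargmann transform of $\ue^{-\ui a_t/\veps}T(-z_t)\psi_\gamma(t)$. By \eqref{eq:LST}, $v_t^{(0)}$ is the transform of $\ue^{\beta_t}(\gamma!)^{-1/2}q_\gamma(N_tA^\dagger(Z_t))\varphi_0(Z_t)$. Multiplication by $y/\sqrt\veps$ corresponds to an $\veps$-independent linear combination of the components of $A^\dagger(Z_t)$ and their adjoints. So $v_t^{(j)}$ is the transform of $\ue^{\beta_t}\sum_{|\nu|\le|\gamma|+3j}b_{j\gamma\nu}\varphi_\nu(Z_t)$, with coefficients independent of $\veps$.

We sum over $\gamma$ according to \eqref{eq:split}. By \eqref{eq:appell} the leading terms add up to $\ue^{\beta_t}\Psi_\alpha$. By \eqref{eq:L2} the left side of \eqref{eq:all} is at most $C\veps^{m/2}\sum_\gamma|\omega_{\alpha\gamma}|$. The functions $q_\gamma(N_tA^\dagger(Z_t))\varphi_0(Z_t)$, $\gamma\le\alpha$, are linearly independent, because $N_t$ is invertible and $q_\gamma(x)=x^\gamma+{}$lower order terms. Their Gram matrix does not depend on $\veps$. Thus $\sum_\gamma|\omega_{\alpha\gamma}|\le C\|\Psi_\alpha\|$. This proves \eqref{eq:all}, and \eqref{eq:main} is the case $m=1$. The proof, including Lemmas~\ref{lem:strict} and~\ref{lem:pos}, uses only the bounds listed in the theorem.
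\end{proof}

Unless components of $c$ vanish, the term $\gamma=0$ in \eqref{eq:appell} is the largest one. This gives the following.

\begin{cor}[Loss of excitation]
Suppose in addition that $c_j\ne0$ whenever $\alpha_j>0$. Then
\[
\psi(t)=\ue^{\frac\ui\veps a_t+\beta_t}\Bigl(\frac2\veps\Bigr)^{|\alpha|/2}\frac{c^\alpha}{\sqrt{\alpha!}}\;T(z_t)\bigl(\varphi_0(Z_t)+O_{L^2}(\sqrt\veps)\bigr)\ .
\]
\end{cor}

\subsection{Dynamics of the centre}

The whole trajectory $w$ changes with the final time $t$. Its endpoint and its action nevertheless obey the same equations as in the quadratic case \cite{GS12,LST}.

\begin{cor}[Centre and action]\label{cor:centre}
Consider a family of dominant trajectories, one for each $t$ in an interval, whose initial points $z_0+l_t$ are $C^1$ in $t$. Then
\[
\dot z_t=\Omega\nabla\Re\ham_t(z_t)+G_t^{-1}\nabla\Im\ham_t(z_t)\ ,\qquad
\dot a_t=-\tfrac12z_t\cdot\Omega\dot z_t-\ham_t(z_t)\ .
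\]
\end{cor}

\begin{proof}
The chain rule gives $\dot z_t=\Omega\nabla\ham_t(z_t)+S_t\dot l_t$, with $S_t\dot l_t\in S_tL_0$. The only real vector congruent to $v\in\C^{2n}$ modulo $S_tL_0$ is $\Re v-\Omega G_t\Im v$, see \cite[\S3.3]{LST}. Since $-\Omega G_t\Omega=G_t^{-1}$, the first equation follows.

A variation $\delta l\in L_0$ of the initial point, at fixed $t$, changes the action by
\[
\tfrac12\delta l\cdot\Omega z_0-\tfrac12\bigl[w_s\cdot\Omega S_s\delta l\bigr]_{s=0}^{s=t}=-\tfrac12z_t\cdot\Omega S_t\delta l\ ,
\]
because $L_0$ is isotropic. Adding the derivative with respect to the upper limit of integration gives the second equation.
\end{proof}

The metric $G_t$, in contrast, does not satisfy the Riccati equation of the quadratic theory, as we will see in Section~\ref{sec:pot}.

\section{Existence of dominant trajectories}\label{sec:range}

We need two bounds for the Taylor remainder $R_s^w$ of $\ham_s$ at a point $w$. Let $w,w'$ vary in a bounded set. Let $\xi\in\R^{2n}$ satisfy $|\xi|\le C\min(1,|z|)$, and suppose that the imaginary parts of $w$, $w'$, $w-\Pi\xi$ and $w'-\Pi\xi$ stay in a compact subset of $B$. Then, for real $z$ and $\zeta=z-\Pi\xi$,
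\begin{equation}\label{eq:R}
\Im R_s^w(\zeta)\le C\chi(z)\ ,\qquad |R_s^{w'}(\zeta)-R_s^w(\zeta)|\le C|w'-w|\,\chi(z)\ .
\end{equation}
For $|z|\le1$ the first bound follows from $|R_s^w(\zeta)|\le C|\zeta|^2$. For $|z|\ge1$ we use that $w+\zeta$ lies at bounded distance from the real point $\Re w+z$, so that $\Im\ham_s(w+\zeta)\le\sup_{\R^{2n}}\Im\ham_s+C\la z\ra$. The second bound holds because
\[
\nabla_wR_s^w(\zeta)=\nabla\ham_s(w+\zeta)-\nabla\ham_s(w)-D^2\ham_s(w)\zeta=O(\min(|\zeta|,|\zeta|^2))\ .
\]

\subsection{Short times}

Every admissible Hamiltonian satisfies the following assumptions for some $\rho$ and $C_0$, after shrinking $B$.

\begin{prop}[Short times]\label{prop:short}
Let $B=\{|b|<\rho\}$ with $0<\rho\le1$. For $s\le1$ assume that $|D^2\ham_s|\le C_0$ on $\cT(B)$, that $|\nabla\ham_s(z_0)|\le C_0$, and that $\Im\ham_s\le\Im\ham_s(z_0)+C_0$ on $\R^{2n}$. Then there is $\kappa=\kappa(C_0,Z_0)>0$ such that for every $t\le\kappa\rho$ a dominant trajectory exists. It satisfies $|w_s-z_0|\le Ct$, and Theorem~\ref{thm:main} holds uniformly in $t\le\kappa\rho$.
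\end{prop}

\begin{proof}
For $l\in L_0$ with $|l|\le\rho/4$ and for $s\le\kappa\rho$, the solution with $w_0=z_0+l$ stays within distance $\rho/2$ of $z_0$. It satisfies $|w_s-w_0|\le2C_0s$ and $|S_s-\Id_{2n}|\le Cs$. Let $\iota$ be the inverse of $\Im:L_0\to\R^{2n}$. For small $\kappa$ the map $l\mapsto-\iota\Im(w_t-w_0)$ is a contraction of $\{|l|\le\rho/4\}$. Its fixed point has $|l|\le Ct$ and solves \eqref{eq:bvp}.

By the proof of \eqref{eq:R}, there is $C_1=C_1(C_0)$ such that $\Im R_s(z-\Pi\xi)\le C_1\chi(z)$ whenever $|\xi|\le\frac\rho4\min(1,|z|)$. Choose $0<\kappa_1\le\frac14$ with $\kappa_1\chi\le\frac12\Theta_0$. Then
\[
g_s=(\kappa_1\rho-C_1s)\chi
\]
is a barrier for all $t\le\kappa_1\rho/C_1$. Its bounds do not depend on $t$.
\end{proof}

\subsection{Long times}

For a dominant trajectory, the differential of $l\mapsto\Im w_t$ on $L_0$ is $l\mapsto\Im S_tl$. It is invertible by Lemma~\ref{lem:pos}. By the implicit function theorem, the boundary value problem \eqref{eq:bvp} therefore remains solvable under small changes of $t$ or of a parameter in $\ham$. The same is true at $t=0$.

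\begin{prop}[Perturbations]
Let $\ham^0$ and $\ham^1$ be admissible on the same tube. If $\ham^0$ has a dominant trajectory for the time $t$, then so has $\ham^0+\mu\ham^1$ for all small $\mu\ge0$. If $\ham^0$ is real on $\R^{2n}$, then for every $T$ there is $\mu_0>0$ such that this holds for all $t\le T$ and $0\le\mu\le\mu_0$.
\end{prop}

\begin{proof}
The perturbed connecting trajectory is within $O(\mu)$ of the original one. By \eqref{eq:R}, the perturbation increases the left side of \eqref{eq:strict} by at most $C\mu\chi$. So $g^\eta$ remains a barrier for small $\mu$. If $\ham^0$ is real, the real trajectory through $z_0$ is connecting for every $t$, with barrier $g=0$. All constants are then uniform on the compact interval $[0,T]$.
\end{proof}

\begin{prop}[Concave imaginary part]
Let $\ham$ be admissible with $\Im D^2\ham_s\le0$ on $\cT(B)$. Then every connecting trajectory is dominant. The set of times for which one exists is open in $[0,\infty[$ and contains $0$. At a finite boundary point of this set, the imaginary parts of the trajectories leave every compact subset of $B$.
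\end{prop}

\begin{proof}
Taylor's formula gives $\Im R_s\le0$ on $\R^{2n}$, so $g=0$ is a barrier. Openness follows from the implicit function theorem. Suppose that the imaginary parts stay in a compact subset of $B$ along a sequence $t_j\to t_*$. Then the initial points are bounded, since $\Im l$ determines $l\in L_0$. By Gronwall's inequality the trajectories are bounded as well. A subsequence converges to a connecting trajectory for the time $t_*$, so $t_*$ is not a boundary point.
\end{proof}

\begin{prop}[All times]
Let $\ham$ be admissible and independent of time, with $\nabla\ham(0)=0$. Assume that, for some $\kappa>0$, one of the following holds for real arguments:
\begin{itemize}
\item[(a)] $\Im\ham(z)\le\Im\ham(0)-\kappa\chi(z)$;
\item[(b)] $\ham=\frac12p\cdot p+V(q)$ and $\Im V(q)\le\Im V(0)-\kappa\chi(q)$.
\end{itemize}
Then for all $z_0$ in a neighbourhood of the origin there is a dominant trajectory for every $t>0$.
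\end{prop}

\begin{proof}
Consider (a). By \eqref{eq:R} there is $\delta>0$ such that $\Im R^w\le-\frac\kappa2\chi$ on $\R^{2n}$ for $|w|\le\delta$. In particular $\Im D^2\ham(w)\le-\frac\kappa2$ on this ball, and every connecting trajectory in the ball has the barrier $g=0$.

Such a trajectory solves $\dot w_s=\Omega H_sw_s$ with $H_s=\int_0^1D^2\ham(\tau w_s)d\tau$. The quantity $h_s=\frac1{2\ui}w_s^*\Omega w_s$ satisfies
\[
\dot h_s=-w_s^*\Im H_s\,w_s\ge\tfrac\kappa2|w_s|^2\ ,\qquad h_t=0\ ,\qquad h_0\ge|c|^2-C|c||z_0|\ .
\]
Hence $|w_0|^2+\int_0^t|w_s|^2ds\le C|z_0|^2$. Since $|\dot w|\le C|w|$, we get $\sup|w_s|\le C|z_0|$, with $C$ independent of $t$. Let $C|z_0|\le\delta/2$. The set of $t\ge0$ with a connecting trajectory in the ball is then closed by compactness and open by the implicit function theorem. So it is $[0,\infty[$.

In case (b) we apply \eqref{eq:R} to $V$, and the same argument bounds $|w_0|^2+\int_0^t|q_s|^2ds$, where $w_s=(p_s,q_s)$. Since $\dot q=p$ and $|\ddot q|\le C|q|$, Sobolev's inequality on $[s-1,s]$ gives $|w_s|\le C|z_0|$ for $s\ge1$. For $s\le1$ this follows from Gronwall's inequality. We conclude as before.
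\end{proof}

For instance, $V(q)=\cos q-\ui q^2$ satisfies (b).

\section{Examples}\label{sec:ex}

In both families of examples we take $Z_0=(\ui\Id_n;\Id_n)$. Then $\varphi_0(Z_0)=\phi$ and $\Theta_0=\frac14|z|^2$.

\subsection{Complex potentials}\label{sec:pot}

Let $\ham=V(q)$ be admissible, with $B=\R^n\times B'$. Write $z_0=(p_0,q_0)$ and $U=-\Im V|_{\R^n}$. For $\alpha=0$ the solution satisfies
\[
|\psi(t,x)|^2=(\pi\veps)^{-n/2}\ue^{-2\Phi_t(x)/\veps}\ ,\qquad \Phi_t(x)=\tfrac12|x-q_0|^2+tU(x)\ .
\]
The connecting trajectories are $w_s=(p_0+\ui(q_*-q_0)-s\nabla V(q_*),q_*)$, where $q_*$ is a real critical point of $\Phi_t$. We have $S_tZ_0=(\ui\Id_n-tD^2V(q_*);\Id_n)$. This frame is positive if and only if $D^2\Phi_t(q_*)>0$.

\begin{prop}[Exact range of validity]\label{prop:iff}
For such a trajectory the following are equivalent:
\begin{itemize}
\item[(i)] $w$ is dominant;
\item[(ii)] $S_tZ_0$ is positive and \eqref{eq:main} holds for $\alpha=0$;
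\item[(iii)] $q_*$ is the only global minimum point of $\Phi_t$, and it is non-degenerate.
\end{itemize}
\end{prop}

\begin{proof}
Lemma~\ref{lem:pos} and Theorem~\ref{thm:main} show that (i) implies (ii).

Assume (ii). Then $q_*$ is a non-degenerate local minimum, and a small ball around it carries a mass of at most $C\ue^{-2\Phi_t(q_*)/\veps}$. A ball around any other global minimum point would carry a mass of at least $\kappa\ue^{-2\Phi_t(q_*)/\veps}$. This contradicts the concentration at $q_*$ in \eqref{eq:main}, so (iii) holds.

Assume (iii), and let $\tilde U(x)=U(q_*+x)-U(q_*)-\nabla U(q_*)\cdot x$. Since $U$ is bounded below, $-t\tilde U\le C\la x\ra$. Together with (iii) this gives $-t\tilde U\le(\frac12-\kappa)|x|^2$ for some $\kappa\in\,]0,\frac12[$. Fix $\theta\in\,]1-2\kappa,1[$ and consider the convex function
\[
h(x)=\theta\varrho^2\chi(x/\varrho)=\frac{\theta|x|^2}{1+\la x/\varrho\ra}\ .
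\]
There is $\delta>0$, independent of $\varrho$, such that $h\ge(\frac12-\kappa)|x|^2$ for $|x|\le\delta\varrho$. For $|x|\ge\delta\varrho$ we have $h\ge\kappa'\varrho|x|$. Hence $h\ge-t\tilde U$ everywhere if $\varrho$ is large. Define
\[
g_s(p,q)=\min_x\bigl(\tfrac12|q-x|^2+(1-s/t)h(x)\bigr)\ .
\]
The minimiser $x$ is a smooth function of $(s,q)$. We have $\nabla_qg_s=q-x=(1-s/t)\nabla h(x)$ and $\pa_sg_s=-h(x)/t$, and the first three $q$-derivatives of $g$ are bounded. Moreover, $z-\Pi\nabla g_s=(p+\ui\nabla_qg_s,x)$. This gives (B1), and the left side of (B2) is $-h(x)/t-\tilde U(x)\le0$. Finally, $g_t=0$, and $h\le\frac\theta2|x|^2$ gives $g_0\le\frac{2\theta}{1+\theta}\Theta_0$. So $g$ is a barrier.
\end{proof}

Take $n=1$, $q_0=0$ and $V=-\ui(\sin^2q-2\sin^3q)$. The constant trajectory $w=z_0$ has a positive frame $S_tZ_0$ for all $t>0$. It describes the solution only for
\[
t<\inf\Bigl\{\frac{x^2}{2|U(x)|}\,;\ U(x)<0\Bigr\}<\infty\ .
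\]
At that time the wavepacket jumps. Afterwards Theorem~\ref{thm:main} applies with another trajectory, whenever the new global minimum is unique and non-degenerate. So positivity alone does not imply \eqref{eq:main}.

Now let $n=1$ and $V=-\ui U$ with $U$ real on $\R$. For small $t$ the centre $q_t$ solves $q_t+tU'(q_t)=q_0$, and
\[
G_t=\operatorname{diag}(1/\gamma_t,\gamma_t)\ ,\qquad \gamma_t=1+tU''(q_t)\ ,\qquad \dot\gamma_t=U''(q_t)+tU'''(q_t)\dot q_t\ .
\]
The closed system of \cite{GS11} consists of the centre equation of Corollary~\ref{cor:centre} and a Riccati equation, which here reads $\dot\gamma_t=U''(q_t)$. If $U'(q_0)U'''(q_0)\ne0$, that system gives a metric that is wrong at order $t^2$ and a centre that is wrong at order $t^3$. These errors do not tend to zero with $\veps$.

\subsection{Heat equation and analyticity}

Let $n=1$, $z_0=(1,0)$, $\alpha=0$, and
\[
\ham=-\ui\bigl(\tfrac12p^2+U(q)\bigr)\ ,\qquad U(q)=\sum_{k\ge1}U_k(1-\cos kq)\ ,
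\]
where the $U_k\ge0$ decrease faster than any power of $k$. The potential is smooth. It is real analytic if and only if
\[
\rho=\liminf_{k\to\infty}k^{-1}\log(1/U_k)
\]
is positive, and then it is holomorphic for $|\Im q|<\rho$. The solution is $\psi(t)=\ue^{-tP/\veps}\psi(0)$ with $P=\frac12\hat p^2+U\ge0$.

\begin{prop}[Momentum collapse]\label{prop:heat}
For every $t>0$,
\[
\liminf_{\veps\to0}\frac{\|\hat p\,\psi(t)\|^2}{\|\psi(t)\|^2}\le\frac{2\rho}t\ .
\]
\end{prop}

\begin{proof}
We work in momentum space, where $\psi(0)$ is the positive function $\phi(p-1)$. Write $P=\frac12\hat p^2+C_*-\sum_kU_k\cos kq$ with $C_*=\sum_kU_k$. The last sum acts by translations with nonnegative coefficients. So all terms in the Dyson series of $\ue^{-\tau P}$, $\tau\ge0$, preserve nonnegativity.

Let $\veps=1/k<t$. We keep only the first order term that contains $\frac12U_k\ue^{-\ui kq}$, which lowers the momentum by one. For $|p|\le1$ this gives
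\[
(\ue^{-P}\psi(0))(p)\ge\tfrac12\ue^{-C_*}U_k\,\phi(p)\int_0^1\ue^{-(1-\tau)p^2/2-\tau(p+1)^2/2}d\tau\ge\kappa U_k\,\phi(p)\ .
\]
Let $\phi_1$ be the normalised restriction of $\phi$ to $|p|\le1$. Since $U$ is bounded and $U(q)\le Cq^2$, we have $\la\phi_1,P\phi_1\ra=O(\veps)$. Positivity and Jensen's inequality for the spectral measure of $P$ yield
\[
\|\psi(t)\|\ge\kappa U_k\|\ue^{-(t-\veps)P/\veps}\phi_1\|\ge\kappa U_k\,\ue^{-Ct}\ .
\]
By the spectral theorem, $\log\|\psi(t)\|$ is convex in $t$, and it vanishes at $t=0$. Therefore
\[
\frac{\|\hat p\,\psi(t)\|^2}{2\|\psi(t)\|^2}\le\frac{\la\psi(t),P\psi(t)\ra}{\|\psi(t)\|^2}=-\veps\pa_t\log\|\psi(t)\|\le\frac\veps t\log\frac1{\|\psi(t)\|}\le\frac{\log(1/U_k)+C(1+t)}{kt}\ .
\]
Take the lower limit as $k\to\infty$.
\end{proof}

If $U$ is analytic, then by Proposition~\ref{prop:short} the normalised solution concentrates at the momentum $1+O(t)$ for small $t$. If $U$ is not analytic, it concentrates at momentum $0$ for every $t>0$, along a sequence of values of $\veps$. So within this family the wavepacket follows a continuous path if and only if $U$ is analytic. The choice $U_k=\ue^{-k/\log(k+1)}$ gives a counterexample that belongs to every Gevrey class of order greater than one.

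Finally, take $U_k=k^{-4}\ue^{-\rho k}$ with $0<\rho\le1$. The assumptions of Proposition~\ref{prop:short} hold with $C_0$ independent of $\rho$, so \eqref{eq:main} is valid for $t\le\kappa\rho$. At $t=8\rho$, every connecting trajectory in $\{|\Im z|<\rho\}$ ends within distance $C\rho$ of $z_0$. Proposition~\ref{prop:heat}, however, bounds the lower limit of the mean square momentum by $\frac14$. For small $\rho$, \eqref{eq:main} therefore fails for all these trajectories. The time range of Proposition~\ref{prop:short} is thus optimal up to the value of $\kappa$.

\appendix
\section{Well-posedness}\label{app}

We fix $\veps$ and a compact time interval, and use the Weyl calculus as presented in \cite{Zwo12}. On $\R^{2n}$ all derivatives of order at least two of an admissible Hamiltonian are bounded. The Weyl and anti-Wick quantisations of $\Im\ham_s$ therefore differ by a bounded operator, by the Calder\'on--Vaillancourt theorem. Since $\Im\ham_s$ is bounded above,
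\[
\Im\la\psi,\Op[\ham_s]\psi\ra\le C\|\psi\|^2\ ,\qquad\psi\in\cS\ .
\]
Let $\mathcal N=1+|\hat z|^2$. The commutator $[\mathcal N,\Op[\ham_s]]$ has the symbol $2\ui\veps z\cdot\Omega\nabla\ham_s$, which is $O(\la z\ra^2)$ together with all its derivatives. Hence $\mathcal N^m\Op[\ham_s]\mathcal N^{-m}-\Op[\ham_s]$ is bounded on $L^2$ for every integer $m$.

This gives energy estimates in all the norms $\|\mathcal N^m\psi\|$, both for the Schr\"odinger equation and for its adjoint solved backwards in time. The standard duality argument, as in \cite[\S23.1]{Hor85}, then provides a unique solution that is continuous with values in $\cS$. By the equation it is $C^1$ in time.

\end{document}
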